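\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\al{\alpha}
\newcommand\ve{\varepsilon}
\newcommand\BA{\mathbf A}
\newcommand\BZ{\mathbf Z}
\newcommand\BU{\mathbf U}
\newcommand\BK{\mathbf K}
\newcommand\bB{\mathbf B}
\newcommand\CL{\mathcal L}
\newcommand\UA{{}_{\BA}\BU}
\newcommand\wt{\operatorname{wt}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}
\title[Diagram automorphisms and Burnside rings]{Groups of diagram automorphisms, canonical bases and Burnside rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on an arbitrary Cartan datum $X$, not necessarily admissibly. Each subgroup $H$ defines an orbit datum $X_H$, whose canonical basis is in bijection with the $H$-fixed part of the canonical basis for $X$. We prove that every coefficient of a structure constant, regarded as a function of $H$, counts the $H$-fixed points of a virtual $G$-set. This holds for $\BU_q^-$ and for the modified quantized enveloping algebra, and no further congruence holds in general. It refines the mod $p$ folding theorem of Ma, Shoji and Zhou. The canonical bases are constructed along the way by a short elementary induction, with no ambiguity of sign.
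\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a Cartan datum and $\BU=\BU_q^-$ the negative part of its quantized enveloping algebra. The canonical basis $\bB$ of $\BU$ is due to Lusztig [L1], who used perverse sheaves, and to Kashiwara [K1], who used the grand loop induction. If $X$ is symmetric and $\sigma$ is an admissible automorphism, Lusztig identified $\bB^\sigma$ with the canonical basis of the folded datum.

Ma, Shoji and Zhou [MSZ1] studied this folding by elementary means. When the order of $\sigma$ is a power of a prime $p$, they realized the folded algebra modulo $p$ as a quotient of the $\sigma$-fixed subalgebra. Their main theorem [MSZ1, Thm.~4.27] takes $\bB$ as given and produces the folded canonical basis if $\sigma$ has odd order. For even order it produces a basis up to sign. Shoji and Zhou [SZ] later removed the sign in finite type, and Lusztig [L2, 0.9] has recently suggested a simpler approach to the signs through total positivity.

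In this paper we drop the hypotheses of [MSZ1] and strengthen the conclusion. The datum $X$ is arbitrary and the existence of $\bB$ is not assumed. The automorphism $\sigma$ is replaced by any finite group $G$, of any order, and admissibility is not required. For each subgroup $H$ we construct the canonical basis $\bB_H$ of the orbit datum $X_H$ (Theorem 2.2) and a bijection $\bB^H\to\bB_H$ compatible with Kashiwara operators (Theorem 3.6).

The main result is Theorem 4.2. Fix three elements of $\bB^G$, and let $c_H$ be the coefficient of $q^n$ in the corresponding structure constant of $\bB_H$. Then there are finite $G$-sets $Y,Y'$ such that
\[
c_H=|Y^H|-|Y'^H|\qquad\text{for every subgroup }H\text{ of }G.
\]
In other words, the structure constants of all the foldings lift simultaneously to the Burnside ring of $G$. For a $p$-group, reduction modulo $p$ gives the isomorphism of [MSZ1], now also for non-cyclic and non-admissible actions. One also obtains congruences modulo higher powers of $p$, and modulo $|G|$ for every $G$ (Corollary 4.8). The theorem is optimal (Remark 4.9), and it extends to the modified algebra $\dot\BU$ (Theorem 6.2).

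To our knowledge Theorems 4.2 and 6.2 are new. Their closest precedents, besides [MSZ1], are the categorical foldings in [L1], [M], [MSZ2]. There the folded constants appear, up to normalization, as traces of a single admissible automorphism. Bonnaf\'e [B] used Brauer quotients by $p$-groups to compare Kazhdan--Lusztig bases, and Jung and Oh [JO] fold cluster algebras along admissible group actions. The orbit datum goes back to [FSS]. For cyclic groups, bijections as in Theorem 3.6 are known from Lusztig's work and from the work of Naito and Sagaki on crystals [NS], [S].

The statement of Theorem 2.2 is of course known. We prove it because a single induction on the height suffices, with no geometry, tensor products or folding. The induction compares left and right multiplication through an explicit computation (Proposition 1.4), which is a linear form of Kashiwara's embedding theorem [K2]. Its last step adapts [K1, \S7]. In Sections 1--5, geometry is not used, and the general theory of crystals enters only in Lemma 3.4. That lemma is not needed when all orbits are of finite type, in particular in the setting of [MSZ1].

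\section{Preliminaries}

\para{1.1.}
Let $X=(I,(\ ,\ ))$ be a Cartan datum with simple roots $\al_i$, root lattice $Q$ and positive cone $Q_+$. Put $d_i=(\al_i,\al_i)/2$, $q_i=q^{d_i}$, $\langle h_i,\mu\rangle=(\al_i,\mu)/d_i$ and $a_{ij}=\langle h_i,\al_j\rangle$. Write $\mu<\mu'$ if $\mu'-\mu\in Q_+\setminus\{0\}$. Let $\BA=\BZ[q,q^{-1}]$, and let $\BA_0\subset\mathbf Q(q)$ be the local ring at $q=0$. Put $(z)_n=\prod_{s=1}^n(1-z^s)$.

We take for $\BU$ the algebra $\mathbf f$ of [L1, Ch.~1], with $v=q^{-1}$ and generators $f_i$ of weight $-\al_i$. The height of a homogeneous element $x$ is $\hgt(-\wt x)$. The $\BA$-subalgebra generated by the divided powers $f_i^{(n)}$ is $\UA$. The bar involution and the anti-involution $*$ fix each $f_i$.

We use the following facts from [L1, 1.2, 1.4]. The Serre relations hold in $\BU$. Give $\BU\otimes\BU$ the product
$(x\otimes y)(x'\otimes y')=q^{-(\wt y,\wt x')}xx'\otimes yy'$.
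There are an algebra homomorphism $r:\BU\to\BU\otimes\BU$ and a symmetric, non-degenerate, $*$-invariant form on $\BU$ such that distinct weight spaces are orthogonal, $(x,yy')=(r(x),y\otimes y')$, and
\[
r(f_i^{(n)})=\sum_{s+t=n}q_i^{-st}f_i^{(s)}\otimes f_i^{(t)},\qquad
(f_i^{(n)},f_i^{(n)})=1/(q_i^2)_n. \tag{1.1.1}
\]
In particular $(\UA,\UA)\subset\BZ((q))$. Let ${}_ir$ and $r_i$ be the adjoints of left and right multiplication by $(1-q_i^2)f_i$. They preserve $\UA$, we have $r_i=*\circ{}_ir\circ*$, and ${}_ir$ commutes with $r_j$. Moreover
\[
{}_ir(f_j)=\delta_{ij},\qquad {}_ir(xy)={}_ir(x)y+q^{(\wt x,\al_i)}x\,{}_ir(y). \tag{1.1.2}
\]

\para{1.2.}
For $J\subset I$, let $\BU_J$ be the subalgebra generated by the $f_j$ with $j\in J$. Put $\BU[J]=\bigcap_{j\in J}\Ker{}_jr$, which is the orthogonal of $\sum_{j\in J}f_j\BU$. Throughout, a superscript $*$ marks the right-hand version of an object. For example $\BU^*[j]=\Ker r_j$.

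\begin{stmt}{Lemma 1.3.}
Multiplication $\BU_J\otimes\BU[J]\to\BU$ is bijective, and $(cx,c'x')=(c,c')(x,x')$ for $c,c'\in\BU_J$ and $x,x'\in\BU[J]$.
\end{stmt}
\begin{proof}
We have ${}_jr(c'x')={}_jr(c')x'$ for $j\in J$, so the formula follows by induction on the height of $c$. Suppose that in lower heights the map is bijective and the form is non-degenerate on $\BU[J]$. In the next height, $\sum_{j\in J}f_j\BU$ is spanned by products $cx$ with $\wt c\neq0$. By the formula it is non-degenerate, and the map is injective on these tensors. Hence its orthogonal $\BU[J]$ is a non-degenerate complement.
\end{proof}

Let $p_J$ be the orthogonal projection onto $\BU[J]$. Using (1.1.2) one checks that
$p_i=\sum_{s\ge0}(-1)^sq_i^{-s(s-1)/2}f_i^{(s)}({}_ir)^s$ (cf.\ [L1, 16.1.2]). Thus, putting $Z_{i,a}=\sum_{a'\ge a}f_i^{(a')}\UA$, we have
\[
\UA\cap f_i\BU=Z_{i,1}. \tag{1.3.1}
\]

\begin{stmt}{Proposition 1.4.}
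Fix $i,j\in I$ and put $\BK=\BU[i]\cap\BU^*[j]$. For a homogeneous $x\in\BK\setminus\{0\}$, let $k=\langle h_i,\wt x\rangle$ if $i=j$, and $k=\infty$ otherwise. Then $k\ge0$. There are homogeneous elements $x_t\in\BU[i]$ and $x'_t\in\BU^*[j]$ for $0\le t\le k$, linear in $x$ and with $x_0=x'_0=x$, such that
\[
u_{a,t}(x)=f_i^{(a)}x_t,\qquad u^*_{a,t}(x)=x'_tf_j^{(a)}\qquad(a\ge0)
\]
have the following properties.

{\rm(i)} $\BU$ is the orthogonal direct sum of the images of the $u_{a,t}$. On each weight space of $\BK$, the map $u_{a,t}$ multiplies the form by an element of $1+q\BA_0$. The same holds for the $u^*_{a,t}$.

{\rm(ii)} The $u_{a,t}(x)$ and the $u^*_{a,t}(x)$ span the same $\BA_0$-module $\Lambda(x)$. Modulo $q\Lambda(x)$,
\begin{align*}
u_{a,t}(x)&\equiv f_i^{(a)}xf_j^{(t)}\equiv u^*_{t,a}(x)&&\text{if }a+t\le k,\\
u_{a,t}(x)&\equiv u^*_{a+2t-k,\,k-t}(x)&&\text{if }a+t\ge k.
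\end{align*}
\end{stmt}
\begin{proof}
If $i\ne j$, put $x_t=xf_j^{(t)}$ and $x'_t=f_i^{(t)}x$. Since ${}_ir$ commutes with $r_j$ and with right multiplication by $f_j$, the decomposition $\BU=\bigoplus_t\BU^*[j]f_j^{(t)}$ restricts to $\BU[i]=\bigoplus_t\BK f_j^{(t)}$. Everything now follows from Lemma 1.3.

Let $i=j$, and write $f=f_i$ and $z=q_i^2$. Quantum integers are taken in $q_i$. The operator $Dy=yf-q^{(\wt y,\al_i)}fy$ preserves $\BU[i]$. On $\BU[i]$, the adjoint of $(1-z)D$ is $r_i$, and
\[
r_iDy=(1-q^{2(\wt y,\al_i)})y+z^{-1}Dr_iy.
\]
Put $x_t=D^tx/[t]^!$. Induction on $t$ gives $r_ix_t=q_i^{1-t}(1-z^{k-t+1})x_{t-1}$.

If $k<0$, it follows that every $x_t$ is non-zero. But $x_t\in xf^{(t)}+f\BU$, and $xf^{(t)}\in f\BU$ for large $t$ by the Serre relations. This contradicts $\BU[i]\cap f\BU=0$. So $k\ge0$. Next, $x_{k+1}$ lies in $\BK$ and $\langle h_i,\wt x_{k+1}\rangle<0$, so $x_{k+1}=0$. By adjunction, for $x,y\in\BK$,
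\[
(x_t,y_{t'})=\delta_{tt'}\frac{(z)_k}{(z)_t(z)_{k-t}}(x,y). \tag{1.4.1}
\]
As $\BK$ is the orthogonal of $D\BU[i]$ in $\BU[i]$, the induction used for Lemma 1.3 shows that the $x_t$ span $\BU[i]$. This proves (i), with $x'_t=((x^*)_t)^*$.

From $x_tf=[t+1]x_{t+1}+q_i^{k-2t}fx_t$ we get
$xf^{(n)}=\sum_tq_i^{(n-t)(k-t)}f^{(n-t)}x_t$ by induction on $n$. Hence, for $0\le n\le N$,
\[
f^{(N-n)}xf^{(n)}=\sum_{t=0}^{\min(n,k)}q_i^{(n-t)(k-t)}\begin{bmatrix}N-t\\ n-t\end{bmatrix}u_{N-t,t}(x). \tag{1.4.2}
\]
Put $d=N-k$ and $e=n-t$. The coefficient of $u_{N-t,t}(x)$ lies in $q_i^{e(e-d)}(1+q\BZ[q])$. Applying $*$ gives a second expansion of the same element. There the coefficient of $u^*_{N-s,s}(x)$ has the same form, with $e$ replaced by $e'=N-n-s\ge0$.

If $d\le0$, the only lowest terms are those with $e=0$ and $e'=0$, which gives the first line of (ii). Let $d\ge0$. For $s=k-t$ we have $e'=d-e$, so the two orders agree. They are minimal exactly for $e=\lfloor d/2\rfloor$ and $e=\lceil d/2\rceil$. Take $n=t+\lfloor d/2\rfloor$ with $0\le t\le k$, and compare the lowest terms. If $d$ is even or $t=0$, we get $u_{N-t,t}\equiv u^*_{d+t,k-t}$. Otherwise we get the sum of this congruence and the one for $t-1$. The second line of (ii) follows by induction on $t$.

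So far these congruences hold modulo $q$ times the sum of the two spans. By Nakayama's lemma, applied in each weight, the spans coincide.
\end{proof}

\begin{stmt}{Lemma 1.5.}
If $y\in\UA$ is homogeneous and $a>\max(0,\langle h_i,\wt y\rangle)$, then $f_i^{(a)}y\in\BU f_i+Z_{i,a+1}$.
\end{stmt}
\begin{proof}
The space $M=\BU/\BU f_i$ is a quotient of the Verma module of highest weight $0$. It is integrable for $e_i,f_i$, and the image $M_\BA$ of $\UA$ is stable under their divided powers. Let $m>0$. Lusztig's symmetry $T'_{i,1}$ maps the part of $M_\BA$ of $h_i$-weight $m$ onto the part of weight $-m$. On the former it is an $\BA$-combination of the $f_i^{(s)}e_i^{(t)}f_i^{(s')}$ with $s-t+s'=m$ [L1, 5.2.1, 5.2.3]. Moving $e_i^{(t)}$ to the right shows that the part of weight $-m$ lies in $\sum_{n\ge m}f_i^{(n)}M_\BA$. Take $m=2a-\langle h_i,\wt y\rangle>a$.
\end{proof}

\para{1.6.}
A family is \emph{almost orthonormal} if its Gram matrix is the identity modulo $q\BA_0$. Put $\CL=\{x\mid(x,x)\in\BA_0\}$. Suppose a weight space has an almost orthonormal basis. Then, in that weight, $\CL$ is the $\BA_0$-span of any such basis, and $\CL$ is stable under orthogonal projections. The projection of a basis element onto the span of some other basis elements lies in $q\CL$.

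We shall use the following form of the Gram--Schmidt process.

\smallskip\noindent(1.6.1) \emph{Let $E\subset\UA$ be a finite almost orthonormal set of bar-invariant elements. Let $y\in\UA$ be bar-invariant, and let $y^\perp$ be its component orthogonal to $E$. Then $y+\sum_{e\in E}\BA e$ contains a bar-invariant element congruent to $y^\perp$ modulo $\sum_{e\in E}q\BA_0e$.}

\smallskip
Indeed, the Gram matrix of $E$ is invertible over $\BZ[[q]]$, so $y-y^\perp=\sum\gamma_ee$ with $\gamma_e\in\BZ((q))$. Subtract $\sum\gamma'_ee$ from $y$, where $\gamma'_e\in\BA$ is bar-invariant and agrees with $\gamma_e$ in degrees $\le0$.

\section{Canonical bases}

\para{2.1.}
A homogeneous basis $\bB$ of $\BU$ containing $1$ is called \emph{canonical} if it has the following properties.

\smallskip
(B1) $\bB$ is an almost orthonormal $\BA$-basis of $\UA$, and its elements are bar-invariant.

(B2) For each $i$ there is a partition $\bB=\bigsqcup_{a\ge0}\bB_{i,a}$ such that $\bigsqcup_{a'\ge a}\bB_{i,a'}$ is an $\BA$-basis of $Z_{i,a}$. There are bijections $\pi_{i,a}:\bB_{i,0}\to\bB_{i,a}$ with $f_i^{(a)}b-\pi_{i,a}b\in Z_{i,a+1}$.

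(B3) $\bB^*=\bB$.

\smallskip
For $b\in\bB_{i,a}$ put $\ve_i(b)=a$ and $F_ib=\pi_{i,a+1}\pi_{i,a}^{-1}b$. Every $b\neq1$ has some $\ve_i(b)>0$. From now on $\equiv$ means congruence modulo $q\CL$, unless another module is named. By 1.6,
\[
F_i^ab\equiv f_i^{(a)}p_i(b)\qquad(b\in\bB_{i,0}). \tag{2.1.1}
\]
A bar-invariant element of $\UA\cap q\CL$ is zero, so (2.1.1) determines $\bB$ by induction on the height. These properties imply the axioms (C1)--(C7) of [MSZ1, 1.12].

\begin{stmt}{Theorem 2.2.}
For every Cartan datum, $\BU$ has a unique canonical basis.
\end{stmt}

We assume that $\bB$ has been constructed in heights $<n$, where $n>0$. In 2.3--2.5 we construct it in a weight $\nu$ of height $n$.

\para{2.3.}
Fix $i,j$, and work in heights $<n$. Put $\bB^{ij}=\bB_{i,0}\cap\bB^*_{j,0}$. The orthogonal $f_i\BU+\BU f_j$ of $\BK$ is spanned by $\bB\setminus\bB^{ij}$. Hence the projections $\hat b\in\BK$ of the elements $b\in\bB^{ij}$ satisfy $\hat b\equiv b$, and they form an almost orthonormal basis of $\BK$. By Proposition 1.4 and the right-hand version of (2.1.1),
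\[
u_{0,t}(\hat b)\equiv\hat bf_j^{(t)}\equiv F_j^{*t}b\qquad(0\le t\le k). \tag{2.3.1}
\]
The left side is orthogonal to $f_i\BU$, so $F_j^{*t}b\in\bB_{i,0}$. By counting dimensions, every element of $\bB_{i,0}$ is obtained exactly once in this way.

\para{2.4.}
A \emph{left vector of type $(i,a)$} is an element $f_i^{(a)}p_i(b)$ of weight $\nu$, with $a>0$ and $b\in\bB_{i,0}$. Right vectors are defined symmetrically. Let $L$ be the $\BA_0$-span of all left and right vectors, and put $V=L/qL$.

For each $i,j$, the elements $u_{a,t}(\hat b)$ of weight $\nu$ with $(a,t)\ne(0,0)$ are almost orthonormal. Let $\Lambda_{ij}$ be their $\BA_0$-span. By (2.3.1), those with $a>0$ span the same module as the left vectors for $i$, and they agree with these vectors modulo $q$ times that module. The same holds for the $u^*_{c,s}(\hat b)$ with $c>0$ and the right vectors for $j$. By Proposition 1.4 (ii), the two families $u$ and $u^*$ agree modulo $q\Lambda_{ij}$, and $u_{0,t}$ corresponds to $u^*_{t,0}$. So Nakayama's lemma gives $\Lambda_{ij}\subset L$. Let $S_{ij}\subset V$ be the set of classes of these elements.

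We claim that the class of a left vector $f_i^{(a)}p_i(b')$ is also the class of a right vector. This is clear if $b'=1$. Otherwise choose $j$ with $t=\ve_j^*(b')>0$. The class is then that of some $u_{a,t}(\hat b)$, hence of some $u^*_{c,s}(\hat b)$ with $c\ge t>0$. This proves the claim.

By symmetry, the left vectors and the right vectors have the same set $S$ of classes. By Nakayama's lemma, each of the two families spans $L$. Any left vector and any right vector lie in a common $\Lambda_{ij}$. Therefore $(L,L)\subset\BA_0$, and $V$ inherits a form. Any two elements of $S$ lie in a common $S_{ij}$, and $S_{ij}$ is orthonormal. Thus $S$ is an orthonormal basis of $V$. In particular $\BU_\nu$ has an almost orthonormal basis, and $L=\CL\cap\BU_\nu$.

For $\beta\in S$, put $\ve_i(\beta)=a$ if $\beta$ is the class of a left vector of type $(i,a)$. Put $\ve_i(\beta)=0$ if there is no such $a$. Define $\ve_j^*(\beta)$ likewise. The right vectors for $j$ form an almost orthonormal basis of $(\BU f_j)_\nu$. Hence the map induced by $p_j^*$ on $V$ kills $\beta$ if $\ve_j^*(\beta)>0$, and fixes $\beta$ otherwise.

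\para{2.5.}
Fix $i$. Let $\beta$ be the class of $f_i^{(a)}p_i(b')$, with $a>0$. By descending induction on $a$ we construct a bar-invariant element
\[
b_i(\beta)\in f_i^{(a)}b'+Z_{i,a+1}
\]
of $L$ with class $\beta$, such that the $b_i(\beta')$ with $\ve_i(\beta')\ge a$ form an $\BA$-basis of $(Z_{i,a})_\nu$. The element is given by (1.6.1), applied to $y=f_i^{(a)}b'$ and the basis of $(Z_{i,a+1})_\nu$. The spanning property holds because $f_i^{(a)}Z_{i,1}\subset Z_{i,a+1}$. Define $b_j^*(\beta)$ symmetrically.

Next we show, again by descending induction on $a=\ve_i(\beta)>0$, that
\[
\ve_j^*(\beta)>0\ \Longrightarrow\ b_i(\beta)\in\BU f_j. \tag{2.5.1}
\]
Write $b'=F_j^{*t}b$ as in 2.3. If $t>0$, then $b'\in\BU f_j$. If $t=0$, Proposition 1.4 (ii) forces $i=j$ and $a>k$, so Lemma 1.5 applies. In both cases $b_i(\beta)\in\BU f_j+Z_{i,a+1}$. By the induction hypothesis,
\[
b_i(\beta)-\sum\gamma_{\beta'}b_i(\beta')\in\BU f_j,\qquad\gamma_{\beta'}\in\BA,
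\]
where $\beta'$ runs over the classes with $\ve_i(\beta')>a$ and $\ve_j^*(\beta')=0$.

Apply $p_j^*$. The image of $b_i(\beta)$ lies in $qL$, while the image of $b_i(\beta')$ has class $\beta'$. So the $\gamma_{\beta'}$ are uniquely determined and lie in $q\BZ[q]$. Since $\BU f_j$ is bar-stable, uniqueness makes them bar-invariant. Hence they vanish, and (2.5.1) follows.

Suppose that $\ve_i(\beta)>0$ and $\ve_j^*(\beta)>0$. By (2.5.1) and the right-hand version of (1.3.1), $b_i(\beta)-b_j^*(\beta)$ is an $\BA$-combination of the $b_j^*(\beta')$. It is bar-invariant and lies in $qL$, so it is zero. Every $\beta$ admits at least one such $i$ and one such $j$. Hence all the elements $b_i(\beta)$ and $b_j^*(\beta)$ coincide.

Let $\bB_\nu$ be the set of these common values. It spans $\UA_\nu=\sum_i(Z_{i,1})_\nu$ over $\BA$, and it satisfies (B1) and (B2) by construction. It satisfies (B3) because $*$ exchanges the left and right constructions. This proves Theorem 2.2. \qed

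\para{2.6.}
Fix a sequence $j_1,j_2,\dots$ in which each element of $I$ occurs infinitely often. For $b=b_0\in\bB$, write successively $b_{l-1}=F_{j_l}^{*c_l}b_l$ with $\ve^*_{j_l}(b_l)=0$. The \emph{string} $(c_1,c_2,\dots)$ has finite support and determines $b$. Put
\[
\tau_l=c_l+\sum_{m>l}a_{j_lj_m}c_m=c_l-\langle h_{j_l},\wt b_l\rangle.
\]
The next lemma is Kashiwara's embedding theorem [K2], in the form given in [NZ].

\begin{stmt}{Lemma 2.7.}
We have $\ve_i(b)=\max\{\tau_l\mid j_l=i\}$. The string of $F_ib$ is obtained by adding $1$ to $c_l$, for the first $l$ with $j_l=i$ attaining this maximum.
\end{stmt}
\begin{proof}
Write $j=j_1$ and $c=c_1$. By 2.3, which now holds in all heights, $b\equiv u^*_{c,s}(x)$ and $b_1\equiv u^*_{0,s}(x)\equiv u_{s,0}(x)$ for some $x\in\BK$, where $s=\ve_i(b_1)$. By (2.1.1), $F_i$ changes $u_{a,t}(x)$ into $u_{a+1,t}(x)$. If $i=j$, then $\tau_1=c-k+2s$, so $s>\tau_1$ means $c+s<k$.

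Apply Proposition 1.4 (ii). If $i\ne j$ or $s>\tau_1$, then $b\equiv u_{s,c}(x)$ and $F_ib\equiv u^*_{c,s+1}(x)$. So $\ve_i(b)=\ve_i(b_1)$, and $F_i$ acts on the string of $b_1$. Otherwise $b\equiv u_{\tau_1,k-s}(x)$ and $F_ib\equiv u^*_{c+1,s}(x)$. So $\ve_i(b)=\tau_1$, and $F_i$ raises $c_1$. Iterating gives the lemma.
\end{proof}

For $J\subset I$, the set $\bB_J=\bB\cap\BU_J$ is the canonical basis of $\BU_J$. Put $\bB[J]=\bigcap_{j\in J}\bB_{j,0}$.

\begin{stmt}{Lemma 2.8.}
There is a bijection $\bB_J\times\bB[J]\to\bB$, $(c,b)\mapsto c\circ b$, characterized by $c\circ b\equiv c\,p_J(b)$. For $j\in J$ we have $\ve_j(c\circ b)=\ve_j(c)$ and $F_j(c\circ b)=(F_jc)\circ b$. Moreover $cb-c\circ b$ is an $\BA$-combination of elements $c'\circ b'$ with $\wt c'<\wt c$.
\end{stmt}
\begin{proof}
As in 2.3, the $p_J(b)\equiv b$ form an almost orthonormal basis of $\BU[J]$. So the $c\,p_J(b)$ form one of $\BU$. Right multiplication by $p_J(b)$ maps $f_j^{(a)}(\BU_J\cap\BU[j])$ into $f_j^{(a)}\BU[j]$. Since $c$ is obtained from $1$ by applying operators $F_j$ with $j\in J$, (2.1.1) gives the first two assertions.

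Fix the total weight, and put $Z=\sum_{\mu<\wt c}(\BU_J)_\mu\BU[J]$. By induction on $\wt c$, we may assume that the $c'\circ b'$ with $\wt c'<\wt c$ lie in $Z$. They then form a basis of $Z$. The component of $cb$ orthogonal to $Z$ is $c\,p_J(b)$. So (1.6.1) yields a bar-invariant element of $\UA$ congruent to $c\circ b$, hence equal to it. This proves the last assertion. It also shows $c\circ b\in c\,p_J(b)+Z$, which continues the induction.
\end{proof}

If $J$ is orthogonal to its complement, then $c\circ b=cb$. Thus the canonical basis of a disjoint union is the product of the canonical bases of its pieces.

\section{Groups of diagram automorphisms}

\para{3.1.}
Let $G$ be a finite group acting on $I$ and preserving the form. It acts on $\BU$, and it permutes $\bB$ by uniqueness. Let $H$ be a subgroup and $\eta$ an $H$-orbit in $I$. The integer $\sum_{j\in\eta}a_{ij}$ does not depend on $i\in\eta$. It is $2$ if $\eta$ is a disjoint union of diagrams $A_1$, and $1$ if $\eta$ is a disjoint union of diagrams $A_2$. In these two cases we call $\eta$ \emph{real}, we call its components \emph{blocks}, and we put
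\[
\al_\eta=\sum_{i\in\eta}\al_i\quad(\text{type }A_1),\qquad
\al_\eta=2\sum_{i\in\eta}\al_i\quad(\text{type }A_2).
\]
In all other cases the integer is $\le0$, and $\eta$ has an infinite Weyl group.

For $\eta$ real, $i\in\eta$ and $\mu$ fixed by $H$, one computes
\[
\frac{2(\al_\eta,\mu)}{(\al_\eta,\al_\eta)}=\langle h_i,\mu\rangle,\qquad
\frac{(\al_\eta,\al_\eta)}2=d_i\hgt\al_\eta. \tag{3.1.1}
\]
Hence the $\al_\eta$, with the restricted form, define a Cartan datum $X_H$, whose root lattice lies in $Q$. Let $\BU_H$ and $\bB_H$ be its algebra and its canonical basis. If $H$ is generated by an admissible automorphism, $X_H$ is the induced datum of [MSZ1].

\para{3.2.}
Let $X$ be of type $A_2$, with $I=\{1,2\}$ and involution $\sigma$. In weight $-n(\al_1+\al_2)$, the basis $\bB$ consists of the $n+1$ elements
\[
f_1^{(s)}f_2^{(n)}f_1^{(n-s)}=f_2^{(n-s)}f_1^{(n)}f_2^{(s)}\qquad(0\le s\le n)
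\]
by [L1, 14.5.4]. So $\bB^\sigma$ consists of the elements $\theta_a=f_1^{(a)}f_2^{(2a)}f_1^{(a)}$ with $a\ge0$.

\begin{stmt}{Lemma 3.3.}
{\rm(i)} The string of $\theta_a$ along $1,2,1,\dots$ is $(a,2a,a,0,\dots)$.

{\rm(ii)} The coefficient of $\theta_s\otimes\theta_t$ in $r(\theta_{s+t})$ is $q_1^{-4st}$.

{\rm(iii)} $(\theta_a,\theta_a)=(q_1^2)_a^{-4}$.
\end{stmt}
\begin{proof}
Apply Proposition 1.4 with $i=j=1$, $x=f_2^{(2a)}$ and $k=2a$. It gives $\theta_a\equiv u^*_{a,a}(x)$ and $f_1^{(a)}x\equiv u^*_{0,a}(x)$. Since $f_1^{(a)}x=F_2^{*2a}F_1^{*a}1$, (i) follows.

For (ii), expand $r(\theta_{s+t})$ by (1.1.1). By 3.2, every term of the relevant weight is a multiple of a tensor product of two elements of $\bB$. So just one term contributes. Its three factors give $q_1^{-6st}$, and the twist gives $q_1^{2st}$.

For (iii), put $z=q_1^2$ and use (1.4.1) and (1.4.2) with $N=2a$, $n=a$, $m=a-t$. We obtain
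\[
(\theta_a,\theta_a)=\frac1{(z)_a^3}\sum_{m=0}^a\frac{z^{m^2}}{(z)_m}\cdot\frac{(z)_a}{(z)_m(z)_{a-m}}.
\]
The sum counts partitions with at most $a$ parts according to their Durfee square. So it equals $1/(z)_a$.
\end{proof}

The argument for the next lemma follows the path model approach of [NS].

\begin{stmt}{Lemma 3.4.}
If $I$ is a single $H$-orbit which is not real, then $\bB^H=\{1\}$.
\end{stmt}
\begin{proof}
By uniqueness, $\bB$ is Kashiwara's global basis. Let $b\in\bB^H$. Choose $N>0$ with $\ve_i^*(b)\le N$ for all $i$, and take $\lambda$ with $\langle h_i,\lambda\rangle=N$ for all $i$. The set $\{b'\mid\ve_i^*(b')\le N\text{ for all }i\}$ is the crystal $B(\lambda)$. By [K3] and [J], it is isomorphic to the crystal of Lakshmibai--Seshadri paths of shape $\lambda$. The isomorphism is $H$-equivariant, as both crystals are generated by the $F_i$ from their highest elements.

The directions of the path of $b$ form a chain $w_1>\dots>w_m$ in the Weyl group, and $w_1$ is fixed by $H$. The set $\{i\mid s_iw_1<w_1\}$ is $H$-stable. It is not $I$, since the Weyl group is infinite, so it is empty. Thus $w_1=1$, the path is straight, and $b=1$.
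\end{proof}

Return to the general case. For a real orbit $\eta$, the $H$-fixed elements of $\bB_\eta$ are the elements $\theta_\eta^{(a)}$, $a\ge0$, defined as the product over the blocks of $f_i^{(a)}$ or of $\theta_a$. Label each block of type $A_2$ as $\{i,i'\}$. Let $\widetilde F_\eta$ be the product over the blocks of $F_i$ or of $F_iF_{i'}^2F_i$.

Suppose that all $H$-orbits are real, and fix a sequence $\eta_1,\eta_2,\dots$ for $X_H$ as in 2.6. We \emph{unfold} it by replacing each $\eta_l$ by a segment listing its blocks, each written as $i$ or as $i,i',i$. We unfold a string by replacing $c_l$, in each block, by $c_l$ or by $c_l,2c_l,c_l$.

\begin{stmt}{Lemma 3.5.}
Suppose that the string of $b\in\bB$ is the unfolding of the string of $\underline b\in\bB_H$. Then $\ve_i(b)=\ve_\eta(\underline b)$ for $i\in\eta$, and the string of $\widetilde F_\eta b$ is the unfolding of that of $F_\eta\underline b$.
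\end{stmt}
\begin{proof}
By (3.1.1), the value of $\tau$ at every position of the $l$-th segment equals the value $\tau_l$ for $\underline b$. For a block $i,i',i$ this uses $2c-c=c$ and $c-2c+2c=c$. Now use Lemma 2.7. Distinct blocks of $\eta$ do not interact, so only a block $i,i',i$ needs attention.

Let $M=\ve_\eta(\underline b)$, and let $l$ be the first index with $\eta_l=\eta$ and $\tau_l=M$. Call a position \emph{earlier} if it lies in a segment before the $l$-th. The first $F_i$ raises the first entry of the block in segment $l$. Earlier positions of $i'$ now have $\tau\le M-2$, and after one application of $F_{i'}$ they have $\tau\le M$. At these two moments the middle position has $\tau=M$ and $\tau=M+1$. So $F_{i'}^2$ raises the middle entry twice.

At this point the first position and all earlier positions of $i$ have $\tau\le M-1$, while the third position has $\tau=M$. So the last $F_i$ raises the third entry.
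\end{proof}

For $X=A_2$, Lemmas 3.3 (i) and 3.5 give $\ve_i(\theta_a)=a$ and $F_1F_2^2F_1\theta_a=\theta_{a+1}$.

\begin{stmt}{Theorem 3.6.}
For any $X$ and $H$, the operators $\widetilde F_\eta$ preserve $\bB^H$. There is a unique bijection $\xi_H:\bB^H\to\bB_H$ such that $\xi_H(1)=1$ and $\xi_H\widetilde F_\eta=F_\eta\xi_H$ for all real $\eta$. It preserves weights, commutes with $*$, and satisfies $\ve_\eta(\xi_Hb)=\ve_i(b)$ for $i\in\eta$.
\end{stmt}
\begin{proof}
For any $H$-orbit $\eta$, the bijection of Lemma 2.8 for $J=\eta$ is $H$-equivariant. If $\eta$ is not real, Lemma 3.4 gives $\bB^H\subset\bB[\eta]$. If $\eta$ is real, $\bB^H$ consists of the $\theta_\eta^{(a)}\circ b'$ with $b'\in\bB[\eta]^H$, and $\widetilde F_\eta$ raises $a$ by one. Hence $\bB^H$ is exactly the set generated from $1$ by the $\widetilde F_\eta$. In particular we may discard the orbits which are not real.

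By Lemma 3.5, the string of $\widetilde F_{\zeta_1}\cdots\widetilde F_{\zeta_m}1$ is the unfolding of the string of $F_{\zeta_1}\cdots F_{\zeta_m}1$. Strings determine elements, so this defines $\xi_H$. It also proves all the assertions except the one about $*$.

Let $(c_l)$ be the string of $\xi_Hb$. Then $(\xi_Hb)^*=F_{\eta_1}^{c_1}F_{\eta_2}^{c_2}\cdots1$, where each $F_{\eta_l}^{c_l}$ is applied to an element with $\ve_{\eta_l}=0$. The unfolded string gives a similar expression for $b^*$, with $F_i^cF_{i'}^{2c}F_i^c$ for each block of type $A_2$. Since $F_1^cF_2^{2c}F_1^c1=\theta_c^*=\theta_c$, Lemma 2.8 shows that the $l$-th segment acts on $\bB[\eta_l]$ as $\widetilde F_{\eta_l}^{c_l}$. Descending induction on $l$ gives $\xi_H(b^*)=(\xi_Hb)^*$.
\end{proof}

By uniqueness, the maps $\xi_H$ are compatible with conjugation in $G$ and with restriction to $H$-stable subsets $J\subset I$. For such $J$, Lemma 2.8 gives
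\[
\xi_H(c\circ b)=\xi_H(c)\circ\xi_H(b)\qquad(c\in\bB_J^H,\ b\in\bB[J]^H). \tag{3.6.1}
\]

\section{The Burnside ring}

\para{4.1.}
For a finite group $K$, the Burnside ring $\Omega(K)$ is the ring of functions on the set of subgroups of $K$ spanned over $\BZ$ by the functions $H\mapsto|Y^H|$, where $Y$ is a finite $K$-set.

Let $S$ be a $G$-set. Consider a family $\varphi_H(s)\in\BZ((q))$, defined for subgroups $H\subset G$ and $s\in S^H$. We call it \emph{coherent} if the following two conditions hold:

\smallskip
(i) $\varphi_{gHg^{-1}}(gs)=\varphi_H(s)$ for $g\in G$;

(ii) for all $s$ and $n$, the coefficient of $q^n$ in $\varphi_H(s)$, as a function of $H$, belongs to the Burnside ring of the stabilizer $G_s$.

\smallskip
From now on we write $b_H=\xi_H(b)$ for $b\in\bB^H$. Define structure constants by
\[
b_Hb'_H=\sum_{b''\in\bB^H}m_H(b,b',b'')\,b''_H,\qquad
r(b''_H)=\sum_{b,b'\in\bB^H}\hat m_H(b,b',b'')\,b_H\otimes b'_H.
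\]
We can now state the main theorem.

\begin{stmt}{Theorem 4.2.}
Let $X$ be any Cartan datum and $G$ any finite group acting on $X$. Then $m_H(b,b',b'')$ and $\hat m_H(b,b',b'')$ are coherent families on $\bB^3$, and $(b_H,b'_H)$ is a coherent family on $\bB^2$.
\end{stmt}

\para{4.3.}
A $G$-invariant function which does not depend on $H$ is coherent. Coherence is preserved by sums, products, pull-back along $G$-maps and truncation in $q$. For Laurent polynomials it is also preserved by the bar involution.

Let $\pi:S\to S'$ be a $G$-map, and let $\varphi$ be coherent with finite support in each fibre. Then the sum of $\varphi_H(s)$ over $s\in\pi^{-1}(s')\cap S^H$ is coherent on $S'$. Indeed, for $K'\subset K$ and a $K'$-set $Y$,
\[
|(K\times_{K'}Y)^H|=\sum_{gK'\in(K/K')^H}|Y^{g^{-1}Hg}|,
\]
and we apply this to each orbit of $K=G_{s'}$ in the fibre.

A coherent family on $S\times S'$ is a \emph{coherent matrix}. For each $H$ it gives a matrix indexed by $S^H\times S'^H$. By the above, products of coherent matrices are coherent whenever the sums involved are finite. Summing a geometric series shows that a finite coherent matrix has a coherent inverse if it is the identity modulo $q\BZ[[q]]$, or if it is unitriangular for a $G$-invariant order.

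\begin{stmt}{Lemma 4.4.}
Let $S,S'$ be disjoint finite $G$-sets. For each $H$, let the elements $e_H(s)$, $s\in(S\sqcup S')^H$, have Gram matrix equal to the identity modulo $q\BZ[[q]]$. Suppose that
\[
y_H(s)=e_H(s)+\sum_{s'\in S'^H}C_H(s,s')e_H(s')\qquad(s\in S^H),
\]
with bar-invariant $C_H(s,s')\in\BA$. If the matrices $Y=((y_H(s),e_H(s')))$ on $S\times S'$ and $\Gamma=((e_H(s'),e_H(s'')))$ on $S'\times S'$ are coherent, then so is $C$.
\end{stmt}
\begin{proof}
The matrix $Y\Gamma^{-1}$ is coherent, and $Y\Gamma^{-1}-C$ has entries in $q\BZ[[q]]$. So the part of $C$ in degrees $\le0$ is coherent. The remaining part is determined by bar-invariance.
\end{proof}

\para{4.5.}
In proving Theorem 4.2 we may replace $G$ by the stabilizer of $b,b',b''$. By Theorem 3.6, these elements then lie in $\BU_J$, where $J$ is the union of the real $G$-orbits. So we may assume that all $G$-orbits are real. The orbits of every subgroup are then real as well.

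A \emph{letter} is a pair $(O,c)$, where $O$ is a $G$-orbit and $c\in\bB_O$. Let $W$ be the $G$-set of non-empty words in these letters. For $w=(c_1,\dots,c_l)\in W^H$, put $w_H=(c_1)_H\cdots(c_l)_H\in\BU_H$.

\begin{stmt}{Proposition 4.6.}
The matrix $((w_H,w'_H))$ on $W\times W$ is coherent.
\end{stmt}

This is proved in Section 5.

\para{4.7.}
We deduce Theorem 4.2. Call a $G$-stable subset $S\subset\bB$ \emph{good} if there is a coherent matrix $P$ on $S\times W$, with entries in $\BA$ and rows of finite support, such that
\[
b_H=\sum_{w\in W^H}P_H(b,w)\,w_H\qquad(b\in S^H).
\]
A union of good sets is good, since $P$ can be chosen separately on each $G$-orbit. We show by induction on $n$ that the set of elements of height $n$ is good. Heights are always measured in $Q$. The case $n=0$ is clear.

Let $n>0$ and fix a $G$-orbit $O$. Let $S_m$ be the set of $c\circ b'$ of height $n$ such that $c\in\bB_O$ has height $m$ and $b'\in\bB[O]$. We show that $S_m$ is good for $m\ge1$, by descending induction on $m$. Put $S'=\bigcup_{m'>m}S_{m'}$. For $b=c\circ b'\in S_m^H$, Lemma 2.8 for $X_H$ and (3.6.1) give
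\[
c_Hb'_H=b_H+\sum_{b''\in S'^H}C_H(b,b'')\,b''_H.
\]
Here the $C_H(b,b'')\in\BA$ are bar-invariant, because the left side is.

Since $b'$ has height $<n$, the left side is a coherent combination of words. The same is true of the $b''_H$, as $S'$ is good. By Proposition 4.6, Lemma 4.4 applies, and $C$ is coherent. Solving for $b_H$ shows that $S_m$ is good. Every element of height $n$ lies in some $S_m$ with $m\ge1$, for some $O$. Thus $\bB$ is good.

Proposition 4.6 now shows that the Gram matrices of the bases $\bB_H$ form a coherent matrix. It also shows that $(b_Hb'_H,b''_H)=(b_H\otimes b'_H,r(b''_H))$ is coherent. The constants $m_H$ and $\hat m_H$ are obtained from these pairings by multiplying by inverse Gram matrices, one height at a time. These inverses are coherent by 4.3. This proves Theorem 4.2. \qed

\begin{stmt}{Corollary 4.8.}
Fix $b,b',b''\in\bB^G$, and let $c_H$ be one of the three families in Theorem 4.2.

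{\rm(i)} $\sum_{g\in G}c_{\langle g\rangle}$ is divisible by $|G|$.

{\rm(ii)} If $G=\langle\sigma\rangle$ has order $n$, then $\sum_{d\mid n}\mu(n/d)\,c_{\langle\sigma^d\rangle}$ is divisible by $n$, where $\mu$ is the M\"obius function. In particular, if $n=p^k>1$, the constants for $X$ and for its folding by the subgroup of order $p$ agree modulo $p^k$.

{\rm(iii)} Let $G$ be a $p$-group and $R=\UA/p\,\UA$. Then $b_G\mapsto b$, for $b\in\bB^G$, defines an algebra isomorphism
\[
\UA_G/p\,\UA_G\ \xrightarrow{\ \sim\ }\ R^G\Big/\sum_{H\subsetneq G}\operatorname{Tr}_H^G(R^H),
\]
compatible with the coproducts and the bilinear forms.
\end{stmt}
\begin{proof}
For $c_H=|Y^H|$, the sum in (i) is $|G|$ times the number of orbits, and the sum in (ii) is the number of points in free orbits. In (iii), the quotient has the image of $\bB^G$ as a basis, and its structure constants are the $c_{\{1\}}$ modulo $p$. It remains to note that $|Y|-|Y^G|$ is divisible by $p$.
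\end{proof}

When $G$ is generated by an admissible automorphism, the quotient in (iii) is the algebra $\mathbf V_q$ of [MSZ1], and (iii) recovers [MSZ1, Thm.~3.4].

\para{Remark 4.9.}
In Theorem 4.2, the Burnside ring cannot be replaced by a smaller additive group. Let $I=G/K$, with no edges and all $d_i=1$. Take $b=b'=\prod_if_i$ and $b''=\prod_if_i^{(2)}$. Then
\[
m_H(b,b',b'')=\prod_{\eta\in H\backslash I}(q^{|\eta|}+q^{-|\eta|}).
\]
The coefficient of $q^{2-|I|}$ is $|(G/K)^H|$, and these functions span $\Omega(G)$. So the linear congruences between structure constants which hold for every $X$ are exactly those that hold in $\Omega(G)$.

\section{The proof of Proposition 4.6}

\para{5.1.}
Let $O$ be a real $G$-orbit and $T$ its set of blocks. Identify each block with a fixed datum $X_0$ of type $A_1$ or $A_2$. Let $\Sigma$ be the automorphism group of $X_0$, which has order $1$ or $2$. We obtain a homomorphism from $G$ to the wreath product $\Sigma\wr\operatorname{Sym}(T)$. So $G$ acts on $S^T$ for every $\Sigma$-set $S$.

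For $H\subset G$ and $t\in T$, let $e_t=|Ht|$, and let $\Sigma_t\subset\Sigma$ be the image of the stabilizer of $t$ in $H$. The next lemma is a graded form of multiplicative induction in Burnside rings (cf.\ [D]).

\begin{stmt}{Lemma 5.2.}
If $\gamma$ is a coherent family on the $\Sigma$-set $S$, then
\[
\varphi_H\bigl((s_t)_{t\in T}\bigr)=\prod_{t\in H\backslash T}\gamma_{\Sigma_t}(s_t)\big|_{q\mapsto q^{e_t}}
\]
is a coherent family on the $G$-set $S^T$.
\end{stmt}
\begin{proof}
For a finite group $K$, the functions $H\mapsto|(K/K')^H|/[N_K(K'):K']$ are integer-valued and unitriangular. They therefore form a basis of the conjugation-invariant integer-valued functions, and $\Omega(K)$ contains $|K|$ times any such function. So we may change the coefficients of $\gamma$, in a $\Sigma$-invariant way, by multiples of $2|G|$.

Thus we may assume that all coefficients of $\gamma$ are non-negative, and that $\gamma_{\{1\}}(s)\ge\gamma_\Sigma(s)$ coefficientwise for $s\in S^\Sigma$. If $|\Sigma|=2$, coherence says that $\gamma_{\{1\}}(s)-\gamma_\Sigma(s)$ is divisible by $2$. Hence there is a graded $\Sigma$-set $Y\to S$ such that $\gamma_{\Sigma'}(s)$ is the generating function of the $\Sigma'$-fixed points over $s$, for each $\Sigma'\subset\Sigma$. Then $\varphi_H((s_t))$ is the generating function of the $H$-fixed points of $Y^T$ over $(s_t)$.
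\end{proof}

\para{5.3.}
We first show that $\hat m_H$ and the Gram matrix are coherent on $\bB_O$. Consider $X_0$ with the group $\Sigma$. There is nothing to prove for $A_1$. For $A_2$, the orbit datum has one vertex $\eta$, with $q_\eta=q_1^4$, and $\xi_\Sigma(\theta_a)=f_\eta^{(a)}$. By (1.1.1), its coproduct constants are $q_1^{-4st}$ and its norms are $(q_1^8)_a^{-1}$. By Lemma 3.3 these agree modulo $2$ with those of the $\theta_a$. This is coherence for $\Sigma$.

The part of $X_H$ coming from $O$ is the disjoint union, over $t\in H\backslash T$, of the data $(X_0)_{\Sigma_t}$ with the form multiplied by $e_t$. The map $\xi_H$ is the product of the maps $\xi_{\Sigma_t}$, by its characterization in Theorem 3.6. Coproduct constants and pairings are multiplicative over a disjoint union. So Lemma 5.2 gives the required coherence on $\bB_O$.

\para{5.4.}
Let $w=(c_1,\dots,c_l)\in W^H$. Since $r$ is a homomorphism,
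\[
r(w_H)=\sum_{u,u'}\rho_H(u,u',w)\,u_H\otimes u'_H.
\]
Here $u=(c'_1,\dots,c'_l)$ and $u'=(c''_1,\dots,c''_l)$ run over the $H$-fixed words with the same sequence of orbits as $w$, and
\[
\rho_H(u,u',w)=q^{-\sum_{s<t}(\wt c''_s,\wt c'_t)}\prod_{s=1}^l\hat m_H(c'_s,c''_s,c_s).
\]
The power of $q$ does not depend on $H$, because $\xi_H$ preserves weights and the form of $X_H$ is restricted from $Q$. So $\rho$ is coherent by 5.3.

We prove Proposition 4.6 by induction on the sum of the lengths of $w$ and $w'$. For two letters from the same orbit it is 5.3. For letters from different orbits, the pairing is $1$ if both are $1$, and $0$ otherwise. In the remaining cases we may assume by symmetry that $w'=w^1w^2$, where $w^1$ is its first letter and $w^2$ is non-empty. Then
\[
(w_H,w'_H)=\sum_{u,u'}\rho_H(u,u',w)\,(u_H,w^1_H)\,(u'_H,w^2_H),
\]
which is coherent by induction and 4.3. \qed

\section{The modified algebra}

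\para{6.1.}
Let $P\supset Q$ be a weight lattice to which the action of $G$ extends, with linearly independent coroots $h_i$ permuted accordingly. By (3.1.1), the lattice $P^H$, the roots $\al_\eta$ and the coroots $h_\eta=h_i|_{P^H}$ $(i\in\eta)$ form a root datum of type $X_H$. Let $\dot\BU_H$ be its modified quantized enveloping algebra.

The canonical basis of $\dot\BU_H$ consists of elements $b\diamondsuit_\zeta b'$ with $b,b'\in\bB_H$ and $\zeta\in P^H$ [L1, 25.2]. By Theorem 3.6, it is indexed by the $H$-fixed points of the $G$-set $\bB\times\bB\times P$.

\begin{stmt}{Theorem 6.2.}
The constants of multiplication of the canonical bases of the algebras $\dot\BU_H$ form a coherent family. So do their Gram matrices for Lusztig's form. In particular, the congruences of Corollary 4.8 hold for $\dot\BU$.
\end{stmt}

\para{6.3.}
We recall three results from [L1]. Write $v=q^{-1}$ and $|x|=-\wt x$. For $\nu=\sum\nu_i\al_i$, put $\delta(\nu)=\sum\nu_id_i$ and $(\nu,\zeta)=\sum\nu_id_i\langle h_i,\zeta\rangle$.

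\smallskip
(a) Let $\bar r$ be the conjugate of $r$ by the bar involution. Write $(r\otimes1)r(x)=\sum x_1\otimes x_2\otimes x_3$ and $(\bar r\otimes1)\bar r(y)=\sum y_1\otimes y_2\otimes y_3$, with homogeneous factors. By [L1, 1.2.11, 3.1.7],
\[
x^+y^-1_\zeta=\sum(-1)^{\hgt|x_1|}v^E(x_1,y_1)(x_3,y_3^*)\,y_2^-x_2^+1_\zeta,
\]
where $E=(|x_3|,\zeta)-\frac12(|x_3|,|x_3|)-\delta(|x_1|)-(|x_1|,\zeta+|x|-|y|)$.

(b) Lusztig's form on $\dot\BU$ is symmetric, and the spaces $1_\lambda\dot\BU1_\zeta$ are mutually orthogonal [L1, 26.1]. It satisfies $(x^-1_\zeta,y^-1_\zeta)=(x,y)$. The adjoint of left multiplication by $x^\pm$ is left multiplication by $\rho(x^\pm)$, where
\[
\rho(x^\pm)1_\zeta=v^{\pm(|x|,\zeta)-(|x|,|x|)/2}(x^*)^\mp1_\zeta.
\]

(c) The elements $b\diamondsuit_\zeta b'$ are bar-invariant, and their Gram matrix is the identity modulo $q\BZ[[q]]$ [L1, 26.3.1]. By their construction from the quasi-$R$-matrix [L1, 24.3, 25.2.1], the difference $b^+b'^-1_\zeta-b\diamondsuit_\zeta b'$ is an $\BA$-combination of elements $b_1\diamondsuit_\zeta b_1'$ with $|b|-|b_1|=|b'|-|b'_1|\in Q_+\setminus\{0\}$.

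\begin{proof}[Proof of Theorem 6.2]
By (3.1.1), the exponents of $v$ in (a) and (b) are the same whether they are computed in $X$ or in $X_H$. The sign $(-1)^{\hgt|b_H|}$, with the height now taken in $X_H$, does depend on $H$, but it is coherent on $\bB$. To see this, write $|b|=\sum n_\eta\al_\eta$ over the real $G_b$-orbits, and apply Lemma 5.2 to each orbit, with $S$ a point. For type $A_1$ take $\gamma_{\{1\}}=(-1)^{n_\eta}$. For type $A_2$ take $\gamma_{\{1\}}=1$ and $\gamma_\Sigma=(-1)^{n_\eta}$.

Since $\xi_H$ commutes with $*$, Theorem 4.2 and (a) show that the transition matrix from the basis $\{b^+b'^-1_\zeta\}$ to the basis $\{b'^-b^+1_\zeta\}$ is coherent. It is unitriangular, so its inverse is coherent as well. Reordering the middle factors of a product and using Theorem 4.2, we see that the constants of multiplication of the basis $\{b^+b'^-1_\zeta\}$ are coherent.

By (b), for $u$ in this basis, $(b^+b'^-1_\zeta,u)$ is a power of $v$ times $(1_\zeta,(b'^*)^+(b^*)^-u)$. Likewise $(1_\zeta,x^+y^-1_\zeta)$ is a power of $v$ times $(x^*,y)$. So the Gram matrix of this basis is coherent.

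Finally we show, by induction on the height of $b$ in $Q$, that the expansion of $b\diamondsuit_\zeta b'$ in this basis is coherent. We may replace $G$ by the stabilizer of $(b,b',\zeta)$. Apply Lemma 4.4, with $y=b^+b'^-1_\zeta$ and with $S'$ the finite set of lower terms allowed in (c). Its hypotheses hold by induction, and it gives the claim. The resulting transition matrix is coherent and unitriangular. Changing basis by it and by its inverse proves the theorem.
\end{proof}

\end{document}
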